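\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\eee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mr}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title{On the convergence of perturbed random walks to a skew stable L\'{e}vy process: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dong, Iksanov and Pilipenko (2023) found the scaling limit of a random walk which is attracted to a symmetric $\alpha$-stable law and whose jumps from $0$ have tail index $\beta$. It is a skew stable L\'{e}vy process if $\beta<\alpha-1$ and the unperturbed stable process if $\beta>\alpha-1$. We give a short proof, in which both statements reduce to finding the limit of one explicit ratio. The proof also settles the boundary case $\beta=\alpha-1$.
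\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\xi$ and $\eta$ be integer-valued random variables such that $\me\xi=0$, $\mmp\{\xi\in d\mz\}<1$ for every integer $d\geq 2$, and $\mmp\{\eta=0\}<1$. Write $S_\xi(n)$ for the sum of $n$ independent copies of $\xi$. The \emph{random walk perturbed at $0$} is the Markov chain on $\mz$ which moves from $j\neq 0$ to $j+\xi$ and from $0$ to $\eta$, fresh copies of $\xi$ and $\eta$ being used at each step. We are concerned with its scaling limits. The symbol $\Rightarrow$ stands for weak convergence in $D[0,\infty)$ with the $J_1$-topology.

For $\xi$ of finite variance the subject goes back to Harrison and Shepp \cite{HS}. Integrable perturbations then lead to a skew Brownian motion, see \cite{IP16} and the references there. Positive perturbations with a regularly varying tail of index $-\beta\in(-1,0)$ lead to a Brownian motion which leaves $0$ by jumps \cite{IPP}.

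In the infinite variance case the Brownian motion is replaced by the L\'{e}vy process $U_\alpha$ with $\me\exp(\ii\theta(U_\alpha(t)-U_\alpha(0)))=\exp(-t|\theta|^\alpha)$, where $\alpha\in(1,2)$. Its skew version was introduced by Iksanov and Pilipenko \cite{IP23} as follows. Let $\sigma$ be the first time at which $U_\alpha$ equals $0$ and, for bounded continuous $g$ and $\lambda>0$, put
\[
V_\lambda g(y):=\me_y\int_0^\sigma \eee^{-\lambda t}g(U_\alpha(t))\,\dd t,\quad y\in\mr.
\]
Given $\beta\in(0,\alpha-1)$ and $c_\pm\geq 0$ with $c_++c_-=1$, let $\eta^\ast$ be the measure with density $c_+y^{-1-\beta}$ for $y>0$ and $c_-|y|^{-1-\beta}$ for $y<0$. The \emph{skew stable L\'{e}vy process} $U_{\alpha,\beta}$ is the Feller process on $\mr$ with the resolvent
\begin{equation}\label{eq:res}
R_\lambda g(y)=V_\lambda g(y)+\frac{\int_\mr V_\lambda g\,\dd\eta^\ast}{\lambda\int_\mr V_\lambda 1\,\dd\eta^\ast}\,\me_y\eee^{-\lambda\sigma}.
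\end{equation}
This definition is legitimate by Theorem A in \cite{IP23}. We use nothing else from that article.

\section{Main result}\label{sec:main}

From now on $\xi$ is attracted to a symmetric $\alpha$-stable law with $\alpha\in(1,2)$. We fix a positive function $a$ such that, with $U_\alpha(0)=0$,
\begin{equation}\label{eq:attr}
S_\xi(\lfloor v\rfloor)/a(v)~\to~U_\alpha(1)\quad\text{in distribution as } v\to\infty.
\end{equation}
The law of $\xi$ itself need not be symmetric. Recall that $\eta$ is attracted to a $\beta$-stable law with $\beta\in(0,2)$ if, and only if, $t\mapsto\mmp\{|\eta|>t\}$ is regularly varying at $\infty$ of index $-\beta$ and the limits
\begin{equation}\label{eq:cpm}
c_\pm:=\lim_{t\to\infty}\mmp\{\pm\eta>t\}/\mmp\{|\eta|>t\}
\end{equation}
exist.

\begin{thm}\label{thm:main}
For $v>0$, let $X_v$ be a random walk perturbed at $0$, and suppose that $X_v(0)/a(v)\to x\in\mr$ in probability as $v\to\infty$.

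\noindent {\rm (a)} If $\eta$ is attracted to a $\beta$-stable law with $\beta<\alpha-1$, then
\[
\big(X_v(\lfloor vt\rfloor)/a(v)\big)_{t\geq0}~\Rightarrow~U_{\alpha,\beta},\quad v\to\infty,
\]
where $U_{\alpha,\beta}$ starts at $x$ and has the parameters $c_\pm$ given by \eqref{eq:cpm}.

\noindent {\rm (b)} If $\me|\eta|<\infty$, or $\eta$ is attracted to a $\beta$-stable law with $\beta\geq\alpha-1$, then
\[
\big(X_v(\lfloor vt\rfloor)/a(v)\big)_{t\geq0}~\Rightarrow~U_\alpha,\quad v\to\infty,
\]
where $U_\alpha$ starts at $x$.
\end{thm}

Apart from the boundary case $\beta=\alpha-1$, this is the main theorem of Dong, Iksanov and Pilipenko \cite{DIP}. The answer in the boundary case is conjectured in Section 6 of Pilipenko's survey \cite{Pil}.

In \cite{DIP} the two parts have separate proofs. For (a), the chain is Poissonized, its resolvent is assembled from killed resolvents, hitting time transforms and a formula for holding and jumping processes, and the pieces are passed to the limit one by one. For (b), the number of visits to $0$ is bounded pathwise, with the help of the tail asymptotics of the return time, a ratio limit theorem, positivity of the potential kernel and a Mittag-Leffler limit theorem. The survey \cite{Pil} also takes the resolvent route to (a), and refers to the monograph \cite{IMPS} for detailed proofs. Our comparison is with \cite{DIP}.

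We work with the discrete generator $A_v$ of the rescaled chain and solve the single equation $f-A_vf=g$ explicitly. The solution is $r_v-\kappa_vu_v$, where $r_v$ and $u_v$ are Fourier integrals which do not involve $\eta$, and $\kappa_v$ is a number. Both parts then amount to finding $\lim\kappa_v$. None of the steps listed above is needed. In particular, the whole analysis of visits to $0$ is replaced by the inequality $1-H^m\leq m(1-H)$ for a hitting time transform $H$.

Several ingredients are borrowed. Correcting a free solution by a multiple of the Green function is the defect technique for lattice walks, see \cite{Hughes}. The convergence criterion is that of Trotter and Kurtz, and the subadditivity used in Lemma \ref{lem:lower} is a classical property of potential kernels. The use of Potter's bound for the Fourier integral of the Green function comes from \cite{DIP}, and the truncation argument in Section \ref{sec:a} is of the kind used in \cite{DIP,IP23}. Both are given here in full.

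\section{Auxiliary results}\label{sec:aux}

Let $C_0(\mr)$ be the space of real continuous functions vanishing at infinity, with the supremum norm. We begin with a textbook criterion, namely Theorem 1.6.5 combined with Theorem 4.2.12 in \cite{EK}.

\begin{prop}\label{prop:EK}
Let $Y$ be a Feller process on $\mr$ with generator $A$. For $v>0$, let $Y_v$ be a Markov chain on a countable set $G_v\subset\mr$ with transition operator $P_v$, and put $A_v:=v(P_v-I)$. Suppose that, as $v\to\infty$, $Y_v(0)\to Y(0)$ in distribution and, for each $f$ in a core of $A$, there are bounded functions $f_v$ on $G_v$ with $\sup_{G_v}|f_v-f|\to0$ and $\sup_{G_v}|A_vf_v-Af|\to0$. Then $(Y_v(\lfloor vt\rfloor))_{t\geq0}\Rightarrow Y$.
\end{prop}

If $R_1=(I-A)^{-1}$ and $\mathcal G$ is a dense linear subspace of $C_0(\mr)$, then $R_1\mathcal G$ is a core and $AR_1g=R_1g-g$. So the condition on generators holds if, for each $g\in\mathcal G$ and all large $v$, there are bounded $f_v$ with
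\begin{equation}\label{eq:goal}
f_v-A_vf_v=g\ \text{ on } G_v\qquad\text{and}\qquad \sup_{G_v}|f_v-R_1g|\to0.
\end{equation}

Below, limits are taken as $v\to\infty$ unless stated otherwise, $a:=a(v)$, $G_v:=a^{-1}\mz$ and $\psi(\theta):=\me\eee^{\ii\theta\xi}$. The letters $c$ and $C$ denote positive constants which do not depend on $v$. We need the following standard consequences of \eqref{eq:attr}, see Section XVII.5 in \cite{Feller} and Section 8.3 in \cite{BGT}. The function $a$ is regularly varying at $\infty$ of index $1/\alpha$, the even function $\chi:=1-{\rm Re}\,\psi$ is regularly varying at $0+$ of index $\alpha$, and
\begin{equation}\label{eq:psi}
v(1-\psi(\theta/a))\to|\theta|^\alpha,\quad\theta\in\mr.
\end{equation}
Put
\[
k_v(\theta):=\frac{\mathbf 1_{\{|\theta|\leq\pi a\}}}{1+v(1-\psi(\theta/a))},\qquad k(\theta):=\frac1{1+|\theta|^\alpha},
\]
and note that $|k_v|\leq1$. For a bounded measurable function $b$ and $y\in\mr$, define
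\[
K_vb(y):=\int_\mr\eee^{\ii\theta y}b(\theta)k_v(\theta)\,\dd\theta,\qquad Kb(y):=\int_\mr\eee^{\ii\theta y}b(\theta)k(\theta)\,\dd\theta.
\]
These functions are bounded and continuous. They are real if $b(-\theta)=\overline{b(\theta)}$.

\begin{lem}\label{lem:conv}
Let $b$ be bounded and measurable, and $\gamma\in(0,\alpha-1)$. Then $K_vb\to Kb$ uniformly on $\mr$, and $|K_vb(0)-K_vb(y)|\leq C|y|^\gamma$ for all $y\in\mr$ and all large $v$.
\end{lem}

\begin{proof}
Fix $\rho\in(1+\gamma,\alpha)$. The function $\chi$ is continuous, and it is positive on $(0,\pi]$ because the support of $\xi$ generates $\mz$. Hence Potter's bound (Theorem 1.5.6 in \cite{BGT}) gives $\chi(t_2)\geq c(t_2/t_1)^\rho\chi(t_1)$ whenever $0<t_1\leq t_2\leq\pi$. Since $v\chi(1/a)\to1$, it follows that $v\chi(\theta/a)\geq c|\theta|^\rho/2$ for $1\leq|\theta|\leq\pi a$ and large $v$. Thus, for large $v$,
\[
|k_v(\theta)|\leq C(1+|\theta|^\rho)^{-1},\quad\theta\in\mr.
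\]
By \eqref{eq:psi} and dominated convergence, $k_v\to k$ in $L^1(\mr)$, which yields the first claim. The second follows from $|1-\eee^{\ii\theta y}|\leq2|\theta y|^\gamma$ and $\rho-\gamma>1$.
\end{proof}

The case $b=1$ gives the Green functions. We write
\[
u_v:=K_v1,\qquad u:=K1,\qquad w_v:=u_v(0)-u_v,\qquad w:=u(0)-u.
\]
For $\ve\in(0,1)$ and $t\geq0$, put $F_\ve(t):=\min(\ve^{\alpha-2}t,\,t^{\alpha-1},\,1)$.

\begin{lem}\label{lem:lower}
We have $u_v(0)>0$ and $w_v\geq0$ on $G_v$. Further, there is $c>0$ such that, for each $\ve\in(0,1)$ and all $v\geq v_0(\ve)$,
\begin{equation}\label{eq:lower}
w_v(y)\geq cF_\ve(|y|),\quad y\in G_v.
\end{equation}
\end{lem}

\begin{proof}
Put $s:=v/(1+v)$ and, for $j\in\mz$, $H(j):=\me s^{\tau(j)}$, where $\tau(j):=\inf\{n\geq0: j+S_\xi(n)=0\}$. Expanding $k_v$ into a geometric series and then applying the strong Markov property at $\tau(j)$, we obtain
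\[
u_v(j/a)=\frac{2\pi a}{1+v}\sum_{n\geq0}s^n\,\mmp\{j+S_\xi(n)=0\}=H(j)u_v(0).
\]
This proves the first claim. One way to get from $mj$ to $0$ is to visit $(m-1)j,(m-2)j,\ldots,0$ in turn. Therefore $H(mj)\geq H(j)^m\geq1-m(1-H(j))$, that is,
\begin{equation}\label{eq:subadd}
w_v(my)\leq m\,w_v(y),\quad y\in G_v,\ m=1,2,\ldots
\end{equation}

Next, for $0<|y|\leq1$,
\[
w(y)=\int_\mr\frac{1-\cos\theta y}{1+|\theta|^\alpha}\,\dd\theta=|y|^{\alpha-1}\int_\mr\frac{1-\cos z}{|y|^\alpha+|z|^\alpha}\,\dd z\geq w(1)|y|^{\alpha-1}.
\]
Also, $w$ is continuous, positive off $0$, and tends to $u(0)>0$ at infinity. Hence $w(y)\geq4c\min(|y|^{\alpha-1},1)$ on $\mr$ for some $c>0$. By Lemma \ref{lem:conv}, for $v\geq v_0(\ve)$,
\[
w_v(y)\geq2c\min(|y|^{\alpha-1},1),\quad|y|\geq\ve,
\]
which gives \eqref{eq:lower} for these $y$. If $y\in G_v$ and $0<|y|<\ve$, take $m:=\lceil\ve/|y|\rceil\leq2\ve/|y|$. Then \eqref{eq:subadd} gives $w_v(y)\geq2c\ve^{\alpha-1}/m\geq c\ve^{\alpha-2}|y|$.
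\end{proof}

Finally, we recall Karamata's theorem (Propositions 1.5.8 and 1.5.9a in \cite{BGT}). If the tail of $|\eta|$ is regularly varying of index $-\beta$ and $\gamma>\beta$, then
\begin{equation}\label{eq:Kar}
\int_0^tz^{\gamma-1}\mmp\{|\eta|>z\}\,\dd z~\sim~\frac{t^\gamma\,\mmp\{|\eta|>t\}}{\gamma-\beta},\quad t\to\infty.
\end{equation}
If $\gamma=\beta$, the integral is slowly varying.

\section{Proofs}\label{sec:proofs}

We verify \eqref{eq:goal} for the chains $Y_v:=X_v/a$. Let $\mathcal G$ consist of the functions $g(y)=\int_\mr\eee^{\ii\theta y}h(\theta)\,\dd\theta$, where $h$ is continuous, has compact support and satisfies $h(-\theta)=\overline{h(\theta)}$. By the Stone--Weierstrass theorem, $\mathcal G$ is dense in $C_0(\mr)$. Fix such a $g$, let $v$ be so large that $h$ vanishes outside $[-\pi a,\pi a]$, and put $r_v:=K_vh$ and $r:=Kh$. By Fubini's theorem,
\begin{equation}\label{eq:r}
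r(y)=\me_y\int_0^\infty\eee^{-t}g(U_\alpha(t))\,\dd t.
\end{equation}

At points $y\in G_v\setminus\{0\}$ the operator $I-A_v$ multiplies $\eee^{\ii\theta y}$ by $1+v(1-\psi(\theta/a))$. Hence, at these points,
\[
(I-A_v)r_v(y)=g(y),\qquad(I-A_v)u_v(y)=\int_{-\pi a}^{\pi a}\eee^{\ii\theta y}\,\dd\theta=0.
\]
At the origin, $(I-A_v)f(0)=f(0)+v\,\me[f(0)-f(\eta/a)]$. Consequently, $f_v:=r_v-\kappa_vu_v$ solves $f_v-A_vf_v=g$ on the whole of $G_v$ if we take
\begin{equation}\label{eq:kappa}
\kappa_v:=\frac{r_v(0)-g(0)+v\,\me[r_v(0)-r_v(\eta/a)]}{u_v(0)+v\,\me w_v(\eta/a)}.
\end{equation}
The denominator is positive by Lemma \ref{lem:lower}. By Lemma \ref{lem:conv}, $r_v\to r$ and $u_v\to u$ uniformly. Thus, in each part it only remains to show that
\begin{equation}\label{eq:final}
\kappa_v\to\kappa\quad\text{for a number $\kappa$ such that}\quad R_1g=r-\kappa u,
\end{equation}
where $R_1$ is the resolvent of the asserted limit process.

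\subsection{Proof of Theorem \ref{thm:main}(a)}\label{sec:a}

Put $p_v:=\mmp\{|\eta|>a\}$ and $\nu_v(\dd y):=\mmp\{\eta/a\in\dd y\}/p_v$, and fix $\gamma\in(\beta,\alpha-1)$. Let $\delta>0$. By regular variation and \eqref{eq:cpm}, the two tails of $\nu_v$ converge to those of $\beta\eta^\ast$. So $\nu_v\to\beta\eta^\ast$ weakly on $\{|y|>\delta\}$. By \eqref{eq:Kar},
\[
\int_{|y|\leq\delta}|y|^\gamma\,\nu_v(\dd y)\leq\frac{\gamma}{a^\gamma p_v}\int_0^{\delta a}z^{\gamma-1}\mmp\{|\eta|>z\}\,\dd z~\to~\frac{\gamma\,\delta^{\gamma-\beta}}{\gamma-\beta}.
\]
Let $d_v$ be either $r_v(0)-r_v$ or $w_v$. By Lemma \ref{lem:conv}, $d_v$ converges uniformly to a bounded continuous function $d$, and $|d_v(y)|\leq C|y|^\gamma$. Splitting the integral at $|y|=\delta$, and letting first $v\to\infty$ and then $\delta\to0$, we obtain
\[
\frac{\me d_v(\eta/a)}{p_v}=\int_\mr d_v\,\dd\nu_v~\to~\beta\int_\mr d\,\dd\eta^\ast\in\mr.
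\]
The function $v\mapsto vp_v$ is regularly varying of index $1-\beta/\alpha>0$, so $vp_v\to\infty$. Dividing the numerator and the denominator of \eqref{eq:kappa} by $vp_v$ gives
\[
\kappa_v~\to~\kappa:=\frac{\int_\mr(r(0)-r)\,\dd\eta^\ast}{\int_\mr w\,\dd\eta^\ast}.
\]
Here the denominator is positive because $w>0$ off $0$.

We now compare this with \eqref{eq:res}. The even function $u/(2\pi)$ is the continuous $1$-resolvent density of $U_\alpha$, so $\me_y\eee^{-\sigma}=u(y)/u(0)$ by Corollary II.18 in \cite{Bertoin}. Together with \eqref{eq:r} and the strong Markov property, this yields
\[
V_11=\frac{w}{u(0)},\qquad V_1g=r-r(0)\frac{u}{u(0)}=r(0)V_11-(r(0)-r).
\]
The fraction in \eqref{eq:res} with $\lambda=1$ therefore equals $r(0)-\kappa u(0)$, and
\[
R_1g=r-r(0)\frac u{u(0)}+\big(r(0)-\kappa u(0)\big)\frac u{u(0)}=r-\kappa u.
\]
This is \eqref{eq:final}. \qed

\subsection{Proof of Theorem \ref{thm:main}(b)}

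Now $R_1g=r$ by \eqref{eq:r}, so we must show that $\kappa_v\to0$. Put
\[
\mu(t):=\me\min(|\eta|,t)=\int_0^t\mmp\{|\eta|>z\}\,\dd z.
\]
If $\me|\eta|<\infty$, which includes attraction to a stable law of index greater than $1$, we set $\beta:=1$. Then in all cases $\beta\in[\alpha-1,1]$, and $\mu$ is regularly varying of index $1-\beta$. This is trivial for a finite mean and follows from Karamata's theorem otherwise.

Since $|k_v|\leq1$ and $h$ has compact support, $|r_v(0)|\leq C$ and $|r_v(0)-r_v(y)|\leq C\min(|y|,1)$. Also, $v\mu(a)/a\to\infty$. Hence the numerator of \eqref{eq:kappa} is at most $Cv\mu(a)/a$ in absolute value for large $v$. By Lemma \ref{lem:lower}, for each $\ve\in(0,1)$ and large $v$,
\[
|\kappa_v|\leq\frac{C\mu(a)}{a\,\me F_\ve(|\eta|/a)},
\]
where $C$ does not depend on $\ve$. Writing $\me F_\ve(|\eta|/a)=\int_0^1F_\ve'(t)\,\mmp\{|\eta|>at\}\,\dd t$, we find
\begin{equation}\label{eq:two}
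\frac{a\,\me F_\ve(|\eta|/a)}{\mu(a)}=\ve^{\alpha-2}\,\frac{\mu(\ve a)}{\mu(a)}+(\alpha-1)\int_\ve^1t^{\alpha-2}\,\frac{a\,\mmp\{|\eta|>at\}}{\mu(a)}\,\dd t.
\end{equation}
The first term on the right converges to $\ve^{\alpha-1-\beta}$. If $\beta>\alpha-1$, this gives $\limsup|\kappa_v|\leq C\ve^{\beta-(\alpha-1)}$, and it remains to let $\ve\to0$.

If $\beta=\alpha-1$, we use the second term instead. By \eqref{eq:Kar} with $\gamma=1$, the integrand in \eqref{eq:two} converges to $(2-\alpha)/t$. Fatou's lemma then gives $\limsup|\kappa_v|\leq C/\log(1/\ve)$, and we again let $\ve\to0$. \qed

\begin{thebibliography}{99}

\bibitem{Bertoin} J. Bertoin, \emph{L\'{e}vy processes}. Cambridge University Press, 1996.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular variation}. Cambridge University Press, 1989.

\bibitem{DIP} C. Dong, O. Iksanov and A. Pilipenko, \emph{On a discrete approximation of a skew stable L\'{e}vy process}. arXiv:2302.07298 (2023).

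\bibitem{EK} S.~N. Ethier and T.~G. Kurtz, \emph{Markov processes: characterization and convergence}. Wiley, 1986.

\bibitem{Feller} W. Feller, \emph{An introduction to probability theory and its applications}, Vol.~II, 2nd edition. Wiley, 1971.

\bibitem{HS} J.~M. Harrison and L.~A. Shepp, \emph{On skew Brownian motion}. Ann. Probab. \textbf{9} (1981), 309--313.

\bibitem{Hughes} B.~D. Hughes, \emph{Random walks and random environments}, Vol.~1. Oxford University Press, 1995.

\bibitem{IMPS} A. Iksanov, A. Marynych, A. Pilipenko and I. Samoilenko, \emph{Locally perturbed random walks}. Birkh\"{a}user, 2025.

\bibitem{IP16} A. Iksanov and A. Pilipenko, \emph{A functional limit theorem for locally perturbed random walks}. Probab. Math. Statist. \textbf{36} (2016), 353--368.

\bibitem{IP23} A. Iksanov and A. Pilipenko, \emph{On a skew stable L\'{e}vy process}. Stochastic Process. Appl. \textbf{156} (2023), 44--68.

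\bibitem{IPP} A. Iksanov, A. Pilipenko and B. Povar, \emph{Functional limit theorems for random walks perturbed by positive alpha-stable jumps}. Bernoulli \textbf{29} (2023), 1638--1662.

\bibitem{Pil} A. Pilipenko, \emph{Functional limit theorems for perturbed random walks}. arXiv:2609.17262 (2026).

\end{thebibliography}

\end{document}
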